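\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Preparation of entangled cat states with exponentially suppressed timing, detuning, and coupling errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a composite-pulse protocol for entangled cat states that compensates timing, detuning, and coupling errors together and to any order. The model contains two Kerr-cat resonators and a cavity. If the cavity is linear, no shaping of the couplings removes the quadratic infidelity caused by a coupling error. We therefore use an anharmonic cavity and couple the resonators to it in quadrature, so that the entangling angle is fixed by the transfer of one photon. In the cat-state subspace, an explicit sequence of an even number $N$ of pulses has infidelity at most $4\eta^N$, where $\eta^2$ is the failure probability of one pulse. The duration thus grows only logarithmically with the inverse infidelity, and we prove that this scaling is optimal for bounded couplings. Nested sequences also cancel an imbalance of the two couplings, and one of them obeys an error bound for the full Hamiltonian at any cat size. The protocol preserves the noise bias of the cat-state qubits.
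\end{abstract}

\maketitle

\section{Introduction}\label{I}

A useful quantum computer needs error correction, and bosonic encodings can lower its hardware cost. Cat-state qubits are a leading example \cite{Mirrahimi,Puri17,Grimm}. Photon loss flips the even and odd cat states into each other, while the conjugate error is exponentially rare. This noise bias simplifies error correction, provided that the gates do not turn the frequent error into the rare one \cite{Puri20,Guillaud}.

Entangled cat states can be generated by a M{\o}lmer-S{\o}rensen (MS) gate \cite{MS}, which Chen \emph{et al.} adapted to Kerr-cat qubits coupled to a linear cavity \cite{Chen}. Gu \emph{et al.} \cite{Gu} added the multitone drives developed for trapped ions \cite{Haddadfarshi,Webb,Shapira18}. Their protocol suppresses timing errors strongly and reduces the sensitivity to detuning. Its sensitivity to the coupling strength, however, is the same for every number of tones. Other work on cat-state qubits has produced transmon couplers \cite{Aoki}, gates insensitive to resonator frequency shifts \cite{Seifert}, robust single-qubit transfer \cite{Xu26}, and bias-preserving controlled-NOT gates \cite{Ye,Yurtseven}.

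More is known for trapped ions. Pulse shaping can cancel the residual displacement to any order \cite{Hayes} and stabilize the entangling angle against frequency drifts \cite{Blumel,Jia,Ruzic}. Coupling errors have been treated in two ways. The first interleaves entangling gates with single-qubit rotations \cite{Jones,Ivanov}, and Zlatanov \emph{et al.} combined it with amplitude modulation to address all three errors \cite{Zlatanov}. Such rotations do not commute with the photon-loss error of a cat-state qubit, so they would spoil the bias. The second uses qubit-dependent squeezing or higher sidebands \cite{Shapira23,Le}, which a photon-exchange coupling does not supply. To our knowledge, none of these schemes has an error bound that decays exponentially with the duration when all three errors are present.

In this paper, we obtain such a bound with a deterministic, bias-preserving protocol. We change the model of Ref.~\cite{Gu} in two respects: the cavity is anharmonic, and the two couplings are controlled separately. The mechanism is related to heralded photon subtraction from optical cat states \cite{Ourjoumtsev,Marek}, and to gates in which a transmon imprints a geometric phase on two cavities \cite{Xu20}. We also use the universal single-qubit sequences of Genov \emph{et al.} \cite{Genov14,Genov17}. The new elements are an exact reduction of the entangling gate to a two-level problem, a ramp of coupling ratios that makes these sequences entangle and also cancels coupling imbalance, and a symmetry that protects the state in the full Hamiltonian. All results are analytical.

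The paper proceeds as follows. Section~\ref{II} gives the model, the limit of a linear cavity, and the elementary gate. Section~\ref{III} constructs the composite pulses and proves the main bound. Section~\ref{IV} treats parameter errors, optimality, and decoherence. Section~\ref{V} concludes.

\section{Cat-code entangling gate by photon transfer}\label{II}

Two Kerr parametric oscillators (KPOs) $a_1$, $a_2$ exchange photons with a cavity $a_0$. The couplings are modulated at the nominal difference frequency $\Delta$. In the rotating frame ($\hbar=1$),
\begin{align}\label{H}
H={}&-K\sum_{k=1,2}A_k^\dagger A_k-K_0a_0^{\dagger2}a_0^2+\delta\,n_0\nonumber\\
&+\sum_{k=1,2}\lambda_k\big[J_k(t)a_ka_0^\dagger+{\rm H.c.}\big],
\end{align}
where $A_k=a_k^2-\alpha^2$, $\alpha>0$, and $n_0=a_0^\dagger a_0$. The detuning error is $\delta=\delta_\Delta\Delta$, and the factors $\lambda_k>0$ describe coupling errors. Reference~\cite{Gu} has $K_0=0$, $J_1=J_2$, and a common error $\lambda_1=\lambda_2=\lambda=1+\delta_J$.

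The kernel of $A_k$ is spanned by the cat states $|C_\pm\rangle\propto|\alpha\rangle\pm|{-\alpha}\rangle$. For large $\alpha$ and couplings well below the gap $4K\alpha^2$, we project onto this subspace as in Refs.~\cite{Chen,Gu}. Then $a_k\to\alpha\sigma_k$ with $\sigma_k=|C_+\rangle_k\langle C_-|+{\rm H.c.}$, and
\begin{align}\label{Heff}
H_{\rm eff}={}&-K_0a_0^{\dagger2}a_0^2+\delta\,n_0\nonumber\\
&+\alpha\sum_k\lambda_k\sigma_k\big[J_k(t)a_0^\dagger+{\rm H.c.}\big].
\end{align}
The initial state is $|C_+C_+\rangle|0\rangle$. The MS gate $U_{\rm MS}=\exp(i\pi\sigma_1\sigma_2/4)$ maps $|C_+C_+\rangle$ to
\begin{equation}
|\Psi_{\rm out}\rangle=\big(|C_+C_+\rangle+i|C_-C_-\rangle\big)/\sqrt2 .
\end{equation}
The fidelity $F$ is the population of the target state after the cavity is traced out.

Consider first a linear cavity, $K_0=0$, with arbitrary $J_1(t)$ and $J_2(t)$ and a common coupling error. The Magnus series stops at second order. Up to a unitary on the cavity alone, the propagator is
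\begin{equation}
\exp\Big[\lambda\sum_k\sigma_k(\beta_ka_0^\dagger-\beta_k^*a_0)\Big]e^{i\lambda^2\Theta\sigma_1\sigma_2},
\end{equation}
where $\beta_k$ and $\Theta$ do not depend on $\lambda$. Modulating the cavity frequency or squeezing the cavity only changes these constants. If $|\Psi_{\rm out}\rangle$ is prepared at $\lambda=1$, the KPOs end in a pure state. Hence $\beta_1=\beta_2=0$ and $\Theta=\pi/4$ modulo $\pi$, so that $1-F=\sin^2[\Theta(\lambda^2-1)]$. Since $|\Theta|\ge\pi/4$,
\begin{equation}\label{nogo}
\max_{|\delta_J|\le w}(1-F)\ \ge\ \sin^2\frac{\pi(2w+w^2)}{4}.
\end{equation}
This floor holds for every pulse shape and duration.

To get below it, we drive the couplings in quadrature,
\begin{equation}\label{pulse}
J_1=\mathcal J(t)e^{i\phi}\cos\chi,\qquad J_2=i\mathcal J(t)e^{i\phi}\sin\chi .
\end{equation}
The envelope $\mathcal J$ is real. The phase $\phi$ and the mixing angle $\chi$ are constant during a pulse. Because $\sigma_1$ and $\sigma_2$ commute and square to one,
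\begin{equation}\label{W}
\lambda_1\sigma_1\cos\chi+i\lambda_2\sigma_2\sin\chi=\mu W,\quad W=\sigma_1e^{i\theta\sigma_1\sigma_2},
\end{equation}
where $\mu e^{i\theta}=\lambda_1\cos\chi+i\lambda_2\sin\chi$ and $\mu>0$. The operator $W$ is unitary. With $R=(e^{i\phi}W)^{n_0}$, Eq.~(\ref{Heff}) becomes $H_{\rm eff}=RH_cR^\dagger$, where
\begin{equation}\label{Hc}
H_c=-K_0a_0^{\dagger2}a_0^2+\delta\,n_0+\alpha\mu\mathcal J(t)(a_0+a_0^\dagger)
\end{equation}
acts on the cavity alone. If $u$ is the propagator of $H_c$, one pulse acts as
\begin{equation}\label{red}
|\psi\rangle|n\rangle\ \to\ \sum_{n'}u_{n'n}\,(e^{i\phi}W)^{n'-n}|\psi\rangle|n'\rangle .
\end{equation}
Each photon added to the cavity thus applies $W$ to the KPOs, and each photon removed applies $W^\dagger$. For $\lambda_1=\lambda_2$ we have $\theta=\chi$. Timing, detuning, and coupling errors then change the amplitudes $u_{n'n}$ but leave $W$ unchanged.

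For $K_0\gg\alpha|\mathcal J|$ the cavity stays in $\{|0\rangle,|1\rangle\}$. We call Eq.~(\ref{Heff}) with this restriction the effective model. Up to a global phase,
\begin{equation}\label{u}
u=\begin{pmatrix}x&-y^*\\ y&x^*\end{pmatrix},\qquad \eta\equiv|x| .
\end{equation}
The nominal pulse has $\alpha\int\mathcal J\,dt=\pi/2$ and flips the cavity. All errors of the flip are contained in $u$, and $\eta^2$ is the probability that it fails. One successful flip with $\chi=\pi/4$ already gives $\sigma_1U_{\rm MS}$.

\section{Preparation of entangled cat states with composite pulses}\label{III}

We apply $N$ pulses with the same envelope and with
\begin{equation}\label{seq}
\chi_j=\frac{\pi(2N+1-2j)}{4N},\qquad \phi_j=\frac{2\pi j^2}{N},
\end{equation}
for $j=1,\dots,N$. The ramp $\chi_j$ moves the coupling from the second KPO to the first. The quadratic phases $\phi_j$ are of the kind used in universally robust dynamical decoupling \cite{Genov17}.

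Our main result is the following. \emph{In the effective model, let $N$ be even and $\lambda_1=\lambda_2$. For any input state of the KPOs and any error in $u$ that is common to the pulses, the sequence (\ref{seq}) implements $U_{\rm MS}$ with}
\begin{equation}\label{main}
1-F\le4\eta^N .
\end{equation}
No expansion in the errors is involved.

To prove it, fix eigenvalues $s_1,s_2=\pm1$ of $\sigma_1,\sigma_2$, and put $s=s_1s_2$. By Eq.~(\ref{red}), pulse $j$ acts on the cavity as $Z(\vartheta_j)uZ(-\vartheta_j)$, where $Z(\vartheta)={\rm diag}(e^{-i\vartheta/2},e^{i\vartheta/2})$ and
\begin{equation}
\vartheta_j=\phi_j+s\chi_j+\pi(1-s_1)/2 .
\end{equation}
Define $\vartheta_0$ by extending Eq.~(\ref{seq}) to $j=0$. The difference $\vartheta_j-\vartheta_{j-1}$ is $4\pi j/N$ plus a constant. The total propagator in this sector is therefore $Z(\vartheta_N)M(z_s)Z(-\vartheta_0)$, where $|z_s|=1$ and
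\begin{align}\label{M}
M(z)&=uD_N\cdots uD_2\,uD_1,\nonumber\\
D_j&={\rm diag}(z\omega^j,z^{-1}\omega^{-j}),\qquad\omega=e^{2\pi i/N}.
\end{align}
Since $\vartheta_N-\vartheta_0=2\pi N-s\pi/2$, the cavity returns to $|0\rangle$ with amplitude
\begin{equation}
e^{i\pi s/4}M_{00}(z_s).
\end{equation}
The first factor is the eigenvalue of $U_{\rm MS}$. For the second, $M\in{\rm SU}(2)$ gives ${\rm Re}\,M_{00}=\frac12{\rm Tr}\,M$. Appendix~\ref{AA} shows that, for every $|z|=1$,
\begin{equation}\label{tr}
(-1)^{N/2+1}\,\tfrac12{\rm Tr}\,M(z)\ge1-2\eta^N .
\end{equation}
Let $p_s$ be the weight of the input state $|\psi\rangle$ in the sector $\sigma_1\sigma_2=s$. The overlap of the final state with $U_{\rm MS}|\psi\rangle|0\rangle$ is $\sum_sp_sM_{00}(z_s)$. Its modulus is at least $1-2\eta^N$ by Eq.~(\ref{tr}), which proves Eq.~(\ref{main}).

We can also make each flip more accurate. Replace a pulse by five copies with the same $\chi$ and the additional phases $(0,5,2,5,0)\pi/6$ of Ref.~\cite{Genov14}, and nest this replacement $m$ times. The resulting block of $5^m$ pulses again has the form of Eqs.~(\ref{red}) and (\ref{u}). Its failure amplitude obeys (Appendix~\ref{AB})
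\begin{equation}\label{nest}
\eta_m\le c^{-1/2}\big(\sqrt c\,\eta\big)^{3^m},\qquad c=3+2\sqrt3,
\end{equation}
which tends to zero for $\eta^2<1/c\approx0.155$. We write $(N,m)$ for the sequence (\ref{seq}) built from these blocks, where $N$ may now be odd. Its target is $\sigma_1^NU_{\rm MS}$, with the cavity left in $|N\bmod2\rangle$.

The sequence $(1,m)$ can be analyzed with the full Hamiltonian (\ref{H}), for any $\alpha$ and without truncating the cavity. Here $\chi=\pi/4$, so for $\lambda_1=\lambda_2$ the coupling is proportional to $e^{i\phi}(a_1+ia_2)a_0^\dagger+{\rm H.c.}$ Define $S|n_1,n_2\rangle=(-1)^{n_2}|n_2,n_1\rangle$ on the Fock states of the KPOs. Then $Sa_1S^\dagger=a_2$ and $Sa_2S^\dagger=-a_1$, so $S$ multiplies $a_1+ia_2$ by $-i$. It follows that
\begin{equation}
G=S\,i^{n_0}
\end{equation}
commutes with Eq.~(\ref{H}) at all times.

On the four-dimensional cat-state subspace, $S$ has four distinct eigenvalues. They are $1$ for $|C_+C_+\rangle$, $-1$ for $|C_-C_-\rangle$, and $\mp i$ for $|C_-C_+\rangle\pm i|C_+C_-\rangle$. Among cat states with at most one cavity photon, the sector $G=1$ is therefore spanned by
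\begin{align}
|g\rangle&=|C_+C_+\rangle|0\rangle,\nonumber\\
|e\rangle&=\tfrac1{\sqrt2}\big(|C_-C_+\rangle+i|C_+C_-\rangle\big)|1\rangle .
\end{align}
These are the initial state and the maximally entangled target $\sigma_1|\Psi_{\rm out}\rangle|1\rangle$.

Let $\Pi$ project onto these two states. Let $U$ be the exact propagator of one pulse, and let $\ell=\|(1-\Pi)U\Pi\|$ be the leakage amplitude at its end. Take the polar decomposition $\Pi U\Pi=\tilde uB$, where $\tilde u$ is a $2\times2$ unitary and $B\ge\sqrt{1-\ell^2}$. Then
\begin{equation}
\|U\Pi-\tilde u\|^2=\|2-2B\|\le2\ell^2 .
\end{equation}
A phase $\phi$ conjugates both $U$ and $\tilde u$ by $e^{i\phi n_0}$. Hence Eq.~(\ref{nest}) applies to the product of the matrices $\tilde u$, with $\eta=|\langle g|\tilde u|g\rangle|$. Replacing the $5^m$ pulses one at a time gives
\begin{equation}\label{full}
\sqrt{1-F}\le\eta_m+\sqrt2\,5^m\ell .
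\end{equation}
The sequence thus also compensates finite-$\alpha$ corrections and Stark shifts from excited levels. Only the leakage left at the end of a pulse is uncompensated.

Appendix~\ref{AC} shows that, for a smooth envelope and fixed $K_0/K$, $\ell=O(K^{-r})$ for every $r$. It also shows that $\tilde u$ tends to the projected propagator as $K\to\infty$. Because $a|C_+\rangle=\alpha\sqrt{\tanh\alpha^2}\,|C_-\rangle$, that propagator is Eq.~(\ref{u}) with $\alpha$ replaced by $\alpha\sqrt{\tanh\alpha^2}$.

The protocol could be implemented in the superconducting circuit of Refs.~\cite{Chen,Gu} by replacing the $LC$ oscillator with a transmon \cite{Koch}. Two parametric beam-splitter couplings \cite{Chapman} would supply $J_1(t)$ and $J_2(t)$, with $\chi$ and $\phi$ set by the amplitudes and phases of their pumps. The two-photon drives of the KPOs stay constant, and no single-qubit rotation is applied.

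\section{Error and decoherence analysis}\label{IV}

We now return to the effective model. Section~\ref{A} evaluates the bound for specific errors and shows that its scaling is optimal. Section~\ref{B} adds photon loss and dephasing.

\subsection{Robustness against parametric errors}\label{A}

In Ref.~\cite{Gu}, a timing error means that a fixed waveform is stopped early or late. Our couplings vanish after the sequence, so an appended idle interval removes that error. We consider the harder case in which every pulse is stretched by a factor $1+\delta_t$.

Take rectangular pulses of height $J_p$ and nominal length $\pi/(2\alpha J_p)$, and put $d=\delta/(2\alpha J_p)$. The Rabi formula gives
\begin{align}\label{eta}
\eta^2&=1-\frac{\lambda^2}{\lambda^2+d^2}\sin^2\Big[\frac\pi2(1+\delta_t)\sqrt{\lambda^2+d^2}\Big]\nonumber\\
&\le\frac{\pi^2}{4}\Big[(1+\delta_t)\sqrt{\lambda^2+d^2}-1\Big]^2+\frac{d^2}{\lambda^2}.
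\end{align}
If $|\delta_t|,|\delta_\Delta|,|\delta_J|\le w$, then $\eta=O(w)$ and $1-F=O(w^N)$. A linear cavity is limited to order $w^2$ by Eq.~(\ref{nogo}).

For a comparison we use the parameters of Ref.~\cite{Gu}: $\alpha=2$, $J/2\pi=1$~MHz, and $\Delta=4J\alpha$. Its eight-tone pulse has alternating amplitudes $Jr_n$ with $|r_n|\propto\binom7{n-1}$, and the gate angle requires $\sum_nr_n^2/n=1$. The peak coupling is then $J\sum_n|r_n|=128\sqrt{8/6435}\,J\approx4.51J$, so we choose $J_p=4.5J$. Equation~(\ref{eta}) gives $\eta^2\le0.027$ for $w=5\%$ and $\eta^2\le0.113$ for $w=10\%$.

Table~\ref{T1} lists the resulting bounds. At $w=5\%$, six pulses lower the worst-case infidelity by a factor of at least 80 and take one third longer. A real device would need smooth pulse edges to keep leakage below these values, which lengthens the pulses. Equation~(\ref{main}) holds for any envelope.

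\begin{table}[t]
\caption{Worst-case infidelity for $|\delta_t|,|\delta_\Delta|,|\delta_J|\le w$, without leakage or decoherence. The first row follows from Eq.~(\ref{nogo}) and the others from Eqs.~(\ref{main}) and (\ref{eta}).}\label{T1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol&Duration&$w=5\%$&$w=10\%$\\ \hline
Ref.~\cite{Gu}&125 ns&$\ge6.4\times10^{-3}$&$\ge2.6\times10^{-2}$\\
$N=4$&111 ns&$\le3.0\times10^{-3}$&$\le5.2\times10^{-2}$\\
$N=6$&167 ns&$\le7.9\times10^{-5}$&$\le5.8\times10^{-3}$\\
$N=8$&222 ns&$\le2.2\times10^{-6}$&$\le6.6\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

No protocol with a bounded coupling has a better scaling. Let $H=H_{\rm loc}(t)+(1+\delta_J)V(t)$ act on a product state. Here $H_{\rm loc}$ contains arbitrary separate controls of the two qubits and the cavity, including controls that break the bias. Let $\mathcal A\ge1/4$ be an upper bound on $\int\|V\|dt$. Appendix~\ref{AD} shows that, for any maximally entangled target and $0<w\le1$,
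\begin{equation}\label{low}
\max_{|\delta_J|\le w}(1-F)\ge0.06\,(w/2)^{16\mathcal A}.
\end{equation}
Our sequence has $\mathcal A=N\pi/2$, and for a pure coupling error it achieves $1-F\le4(\pi w/2)^{2\mathcal A/\pi}$. At fixed peak coupling, an infidelity $\epsilon$ throughout a fixed error window therefore requires a time of order $\log(1/\epsilon)$. Equation~(\ref{main}) attains this order for all three errors together.

Next we allow unequal couplings, with imbalance $q=(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$. Equation~(\ref{main}) does not cover this case, because $\mu$ now varies from pulse to pulse and $\theta\ne\chi$. Let $\eta$ be the largest failure amplitude of a pulse with $\mu$ between $\lambda_1$ and $\lambda_2$. \emph{For every $N$ and $m$, the sequence $(N,m)$ satisfies}
\begin{equation}\label{imb}
\sqrt{1-F}\le N\eta_m+|q|^N ,
\end{equation}
where $\eta_m$ is the largest failure amplitude of a block and obeys Eq.~(\ref{nest}).

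Suppose first that all flips are perfect. They alternately apply $W$ and $W^\dagger$, so up to a global phase the gate is $\sigma_1^Ne^{i\Theta\sigma_1\sigma_2}$ with $\Theta=\sum_j(-1)^{j+1}\theta(\chi_j)$. By Eq.~(\ref{W}), $\theta(\chi)=\chi+\arg(1+qe^{-2i\chi})$, which is odd in $\chi$. Put $\tilde\chi_j=(-1)^{j+1}\chi_j$ and $v_j=e^{-2i\tilde\chi_j}$. Equation~(\ref{seq}) gives
\begin{equation}
\sum_j\tilde\chi_j=\frac\pi4,\qquad v_j^N=i(-1)^N .
\end{equation}
The $v_j$ are distinct, so they are all the $N$th roots of $i(-1)^N$. Hence $\prod_j(1+qv_j)=1-iq^N$, and
\begin{equation}\label{Theta}
\Theta=\pi/4-\arctan q^N .
\end{equation}
The output is thus within trace distance $|q|^N$ of the target.

Now compare an actual block $u$ with the perfect flip $u_0$ obtained by setting $x\to0$ and $y\to y/|y|$. Both eigenvalues of $u_0^\dagger u$ have real part $|y|$. Replacing $u$ by $u_0$ therefore moves any joint pure state by at most $|x|\le\eta_m$ in trace distance. The triangle inequality gives Eq.~(\ref{imb}). For $\eta^2<1/c$, we may take both $N$ and $3^m$ of order $\log(1/\epsilon)$. All four errors are then suppressed to $\epsilon$ with $O[\log^{2.47}(1/\epsilon)]$ pulses. We do not know whether this exponent is optimal.

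Nesting is unnecessary if the cavity can be read out between pulses. By Eq.~(\ref{red}), a failed flip leaves the KPOs unchanged, so each pulse can be repeated until it succeeds. With ideal readout this takes at most $N/(1-\eta^2)$ pulses on average. The infidelity is then exactly $q^{2N}/(1+q^{2N})$, independent of the timing, detuning, and common coupling errors.

\subsection{Robustness against decoherence}\label{B}

Let $\kappa$ be the loss rate of each KPO, and let $\kappa_0$ and $\gamma_0$ be the loss and dephasing rates of the cavity. In the effective model,
\begin{align}\label{ME}
\dot\rho={}&-i[H_{\rm eff},\rho]+\kappa\alpha^2\sum_k\mathcal D[\sigma_k]\rho\nonumber\\
&+\kappa_0\mathcal D[a_0]\rho+\gamma_0\mathcal D[n_0]\rho,
\end{align}
where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$. Dephasing of the KPOs acts trivially within the cat-state subspace at large $\alpha$. The leakage that it causes is not corrected by our pulses.

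The Hamiltonian and all jump operators in Eq.~(\ref{ME}) commute with $\sigma_1$ and $\sigma_2$ at all times. Every Kraus operator of the resulting channel on the KPOs is therefore a combination of $1$, $\sigma_1$, $\sigma_2$, and $\sigma_1\sigma_2$. Neither control errors nor cavity noise create the rare conjugate error, so the bias is preserved in the same approximation as for the MS gate.

For the size of the error, note that $\|\mathcal D[o]\rho\|_1\le2\|o\|^2$ and $\mathcal D[n_0]=\mathcal D[n_0-\frac12]$. Integrating Eq.~(\ref{ME}) in the interaction picture over the duration $T$ gives
\begin{equation}
F\ge F_0-\big(2\kappa\alpha^2+\kappa_0+\gamma_0/4\big)T,
\end{equation}
where $F_0$ is the fidelity without decoherence. The incoherent term grows linearly with $N$ while the control error falls exponentially, so a moderate $N$ is best.

The loss term $2\kappa\alpha^2T$ also affects the MS gate. In Table~\ref{T1}, $N=4$ is shorter than the MS gate and pays no extra KPO loss. For $N=6$ and $w=5\%$, the gain exceeds the extra KPO loss, at first order in $\kappa$, when $\kappa\lesssim0.019~\mu{\rm s}^{-1}$. When loss dominates the control errors, longer sequences bring no benefit.

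\section{Conclusion}\label{V}

We have shown that a cat-code MS gate with a linear cavity always has an infidelity quadratic in the coupling error. With an anharmonic cavity and couplings in quadrature, the entangling angle is instead fixed by photon transfer. An explicit $N$-pulse sequence then suppresses timing, detuning, and coupling errors together to $4\eta^N$, preserves the noise bias, and has the optimal scaling of duration with accuracy. Nested sequences also remove coupling imbalance, and a fourfold symmetry gives an error bound for the full Hamiltonian. The leakage constants for a specific circuit remain to be evaluated.

\appendix

\section{Trace of the pulse product}\label{AA}

An error formula of this type was given in Ref.~\cite{Genov17}, and its order was proved in Ref.~\cite{DAlessandro}. The same trace occurs for quantum walks in an electric field \cite{Cedzich}. We include a short derivation.

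Write $u=D'OD''$, where $D'$ and $D''$ are diagonal SU(2) matrices and $O$ is a real rotation with diagonal entries $\eta$. Under the trace, $D'$ and $D''$ only change the phase of $z$. We may therefore take $u=O$.

The trace of $M(z)$ is a Laurent polynomial with powers from $z^{-N}$ to $z^N$. The substitution $z\to\omega z$ permutes the factors cyclically, so only $z^0$ and $z^{\pm N}$ occur. The coefficients of $z^{\pm N}$ are $\eta^N\omega^{\pm N(N+1)/2}=-\eta^N$. Thus
\begin{equation}
{\rm Tr}\,M(z)=c_0-\eta^N(z^N+z^{-N}).
\end{equation}
To find $c_0$, set $z=i$ and $\tau={\rm diag}(1,-1)$. Then $D_0=i\tau$, $D_{N/2}=-i\tau$, and
\begin{equation}\label{ids}
O\tau O=\tau,\qquad D_j\tau D_{-j}=-\tau .
\end{equation}
With indices taken modulo $N$, reorder the product cyclically as
\begin{equation}
D_{N/2}\,\big[OD_{N/2-1}\cdots OD_0O\cdots D_{1-N/2}O\big].
\end{equation}
Applying Eq.~(\ref{ids}) from the center outward reduces the bracket to $(-1)^{N/2-1}i\tau$. Hence ${\rm Tr}\,M(i)=2(-1)^{N/2-1}$, and for $|z|=1$,
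\begin{equation}
(-1)^{N/2+1}\tfrac12{\rm Tr}\,M=1-\eta^N\big[1-{\rm Re}\,(z/i)^N\big].
\end{equation}
This implies Eq.~(\ref{tr}).

\section{Five-pulse block}\label{AB}

We sum over paths from $|0\rangle$ back to $|0\rangle$. A pulse with phase $\varphi$ contributes $ye^{i\varphi}$ for an upward flip and $-y^*e^{-i\varphi}$ for a downward flip. It contributes $x$ for staying in $|0\rangle$ and $x^*$ for staying in $|1\rangle$. The phases are $(0,\varphi_2,\varphi_3,\varphi_2,0)$ with $\varphi_2=5\pi/6$ and $\varphi_3=\pi/3$.

The paths with four flips give
\begin{equation}
|y|^4\big\{x[1+2\cos(2\varphi_2-\varphi_3)]+2x^*\cos(\varphi_2-\varphi_3)\big\}=0 .
\end{equation}
For two flips at positions $j<j'$, the sums of $e^{i(\varphi_j-\varphi_{j'})}$ with $j'-j=1,2,3,4$ are $-\sqrt3$, $2$, $-\sqrt3$, and $1$. The diagonal element of the block is therefore
\begin{equation}
x^5+|y|^2\big(\sqrt3x^3-2x^2x^*+\sqrt3xx^{*2}-x^{*3}\big).
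\end{equation}
Its modulus is at most $\eta^5+c(1-\eta^2)\eta^3\le c\eta^3$. Iterating $\eta_{m+1}\le c\eta_m^3$ gives Eq.~(\ref{nest}).

\section{Leakage of a smooth pulse}\label{AC}

We use a standard adiabatic expansion. Fix $\alpha$, $\delta$, $\lambda$, and $K_0/K>0$. Let $\mathcal J(t)$ be a fixed smooth envelope that vanishes with all its derivatives at both ends. Write Eq.~(\ref{H}) as $H=Kh+Y(t)$, where $Kh$ is the sum of the first two terms. Let $P$ project onto the kernel of $h$, which consists of the cat states with $n_0\le1$, and put $Q=1-P$.

The nonzero spectrum of $A_k^\dagger A_k$ equals that of $A_kA_k^\dagger=A_k^\dagger A_k+4a_k^\dagger a_k+2\ge2$. Hence $h^{-1}Q$ is bounded. So is $Yh^{-1}Q$, because $Y$ grows linearly and $-h$ quadratically with the photon numbers. Define $X_0=P$ and
\begin{equation}
X_{j+1}=h^{-1}Q\Big(i\dot X_j-YX_j+\sum_{l=0}^jX_lPYX_{j-l}\Big).
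\end{equation}
By induction, $X_j$, $YX_j$, and their time derivatives are bounded and independent of $K$. Since $QYP\propto\mathcal J(t)$, every $X_j$ with $j\ge1$ vanishes with all its derivatives at both ends.

Put $X=\sum_{j=0}^rK^{-j}X_j$ and $H_P=PYX$. The recursion gives
\begin{equation}
i\dot X+XH_P-HX=O(K^{-r}).
\end{equation}
Let $i\dot U_P=H_PU_P$ with $U_P(0)=P$. This solution is bounded uniformly for large $K$, so Duhamel's formula gives $\|UP-XU_P\|=O(K^{-r})$. At the end of the pulse $X=P$, and thus $\|QUP\|=O(K^{-r})$. Conservation of $G$ implies $(1-\Pi)U\Pi=QU\Pi$, so $\ell=O(K^{-r})$. Finally, $H_P=PYP+O(1/K)$ gives the limit of $\tilde u$ stated in Sec.~\ref{III}.

\section{Lower bound on the infidelity}\label{AD}

Write $\xi=\delta_J$. Let $|\psi(\xi)\rangle$ be the final state, and let $E$ project onto the complement of the target state of the qubits, so that $1-F=\|E\psi(\xi)\|^2$. At $\xi=-1$ the qubits remain in a product state, and $F\le1/2$. Let $|b\rangle$ be the unit vector along $E|\psi(-1)\rangle$, and put $f(\xi)=\langle b|\psi(\xi)\rangle$. Then $|f(-1)|\ge1/\sqrt2$. If $1-F\le\epsilon$ on $[-w,w]$, then $|f|\le\sqrt\epsilon$ there.

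The Dyson series in $\xi V$ gives $f=\sum_jf_j\xi^j$ with $|f_j|\le\mathcal A^j/j!$. Let $L=\lceil8\mathcal A\rceil\ge2$, and let $p$ be the sum of the terms with $j<L$. For $|\xi|\le1$,
\begin{equation}
|f-p|\le|\xi|^L(e\mathcal A/L)^L\le|\xi|^L(e/8)^L .
\end{equation}
Chebyshev's bound on the growth of a polynomial outside an interval gives $|p(-1)|\le(2/w)^{L-1}\max_{|\xi|\le w}|p|$. Therefore
\begin{align}
\frac1{\sqrt2}&\le\Big(\frac2w\Big)^{L-1}\Big[\sqrt\epsilon+\Big(\frac{ew}8\Big)^L\Big]+\Big(\frac e8\Big)^L\nonumber\\
&\le\Big(\frac2w\Big)^{L-1}\sqrt\epsilon+\Big(\frac e4\Big)^L .
\end{align}
Since $1/\sqrt2-(e/4)^2>0.245$ and $L-1<8\mathcal A$, Eq.~(\ref{low}) follows.

\end{document}
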